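\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A model in which every set has subsets of all smaller
Hausdorff dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ivp}{\mathop{\rm ivp}}
\newcommand{\suc}{\mathop{\rm succ}\nolimits}
\newcommand{\stem}{\mathop{\rm stem}}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hspace{\stretch{1}}$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
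\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}
\begin{quote}
We construct a model of ZFC in which, for every set $X\sq\R^d$ and
every $t$ with $0<t<\dim X$, there is a compact set $K$ such that
$K$ and $X\cap K$ both have Hausdorff dimension $t$. The
intermediate value property of Hausdorff dimension for arbitrary
sets is therefore independent of ZFC. In the same model, every set
has orthogonal projections of the dimension predicted by
Marstrand's theorem.
\end{quote}

\section{Introduction}

This paper answers the following question, in which $\dim$ denotes
Hausdorff dimension.
\begin{quote}
Can one find (in ZFC) a set $X\sq\R^d$ and a number $t$, with
$0<t<\dim X$, such that no subset of $X$ has dimension $t$?
\end{quote}
Such a set cannot be analytic. By theorems of Besicovitch \cite{Be}
and Davies \cite{Da1952}, an analytic set of dimension greater than
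$t$ contains a compact set of positive finite $t$-dimensional
measure. Under the continuum hypothesis there is an example, namely
a Sierpi\'nski set: an uncountable set whose Lebesgue null subsets
are all countable. Its subsets have dimension $0$ or $d$. So the
issue is whether this feature of Sierpi\'nski sets can be had
without additional axioms.

For Hausdorff measure in place of dimension, it can. Zindulka
\cite{Zi} proved in ZFC that $\R^d$ has a universally null subset
of dimension $d$, and such a set has no subset of positive finite
$t$-dimensional measure for any $t>0$. We know of no earlier result
deciding the question for dimension. We show that the answer is
negative (Corollary~\ref{independence}).

The approach comes from Burke and Miller \cite{BM}. Answering a
question of Laczkovich, they proved it consistent that every
nonmeager set is nonmeager in some nowhere dense Cantor set. Using
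the measured creatures of Ros\l anowski and Shelah \cite{RS}, they
also obtained a version for Lebesgue measure. (For later work on
the category side, see \cite{ES} and \cite{EP}.) Their idea is to
pass to a large subset of size $\omega_1$, to catch a relatively
large part of it in a small compact set supplied by forcing, and to
keep that part large for the rest of the iteration. We follow this
plan, but we need a different forcing. The perfect null sets of
\cite[Section~5]{BM} have full dimension, whereas we must lower the
dimension by a prescribed amount. Also, as Zindulka's examples
show, the set to be caught may be null for every continuous finite
Borel measure.

Our forcing, defined in Section~\ref{forcing}, is a Laver forcing
whose nodes branch into random subfamilies of a cover of the given
set. Several of its ingredients are borrowed. Lowering dimension by
random deletion is familiar from fractal percolation \cite{Ha}.
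Measuring a set of random choices after some of the choices have
been prescribed is an idea from \cite{RS}. The preservation
argument is related to the proofs that Laver forcing preserves
outer measure \cite{JS,Pa}, and to the Fatou and Fubini properties
of ideals studied in \cite{So} and \cite{Za}. The main new point is
Lemma~\ref{Fatou}(b), which lets us put a given point into the
generic compact set while keeping it out of all sets of smaller
dimension.

The last section concerns projections. Davies \cite{Da1979} used CH
to construct a plane set of dimension one all of whose projections
have dimension zero. We show that there is no such set in our
model.

For a metric space $Y$, let $\ivp(Y)$ be the statement that
whenever $X\sq Y$ and $0<t<\dim X$, there is a compact $K\sq Y$
with
\[
\dim K=\dim(X\cap K)=t.
\]
We give $2^\omega$ the usual metric, in which the cylinder
$[\sigma]$ determined by a string $\sigma\in2^{<\omega}$ has
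diameter $2^{-|\sigma|}$. For $W\sq2^{<\omega}$ and $u>0$, put
\[
\|W\|_u=\sum_{\sigma\in W}2^{-u|\sigma|},\qquad
[W]=\bigcup_{\sigma\in W}[\sigma],
\]
and let $[W]_\infty$ be the set of points having infinitely many
initial segments in $W$. The following facts are standard. Part (c)
is Frostman's lemma; see \cite[Chapters 4, 5 and 8]{Mat}.

\begin{proposition}\label{standard}
\begin{enumerate}
\item[{\rm(a)}] The dimension of a countable union is the supremum
of the dimensions of its terms.
\item[{\rm(b)}] If $\|W\|_u<\infty$, then $\dim[W]_\infty\leq u$.
If $X\sq2^\omega$ and $\dim X<u$, then $X\sq[W]_\infty$ for some
$W$ with $\|W\|_u\leq1$.
\item[{\rm(c)}] If $Z\sq2^\omega$ is Borel and $0<v<\dim Z$, then
there is a nonzero Borel measure $\nu$ concentrated on $Z$ such
that $\nu[\sigma]\leq2^{-v|\sigma|}$ for all $\sigma$.
\end{enumerate}
\end{proposition}

\section{Reduction to the Cantor space}

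We first check that an approximate statement about $2^\omega$ is
enough. Let $\pi\colon2^\omega\to[0,1]^d$ send $x$ to the point
whose $i$th coordinate, for $i<d$, has the binary digits
$x(i),x(d+i),x(2d+i),\dots$.

\begin{proposition}\label{coding}
For every $E\sq2^\omega$, $\dim\pi[E]=d\cdot\dim E$.
\end{proposition}

\proof Under $\pi$, the cylinders of length $dn$ correspond to the
closed dyadic cubes of side $2^{-n}$. Every cylinder lies in one
whose length is a multiple of $d$ and whose diameter is at most
$2^d$ times as large. This gives $\leq$. A set of diameter at most
$2^{-n}$ meets at most $3^d$ of the cubes of side $2^{-n}$, so its
preimage is covered by $3^d$ cylinders of diameter $2^{-dn}$. This
gives $\geq$. \qed

\begin{proposition}\label{reduction}
Suppose that whenever $X\sq2^\omega$ and $0<t'<t<\dim X$, there is
a compact set $K$ with $\dim K\leq t$ and $\dim(X\cap K)>t'$. Then
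$\ivp(2^\omega)$ holds, and so does $\ivp(\R^d)$ for every $d$.
\end{proposition}

\proof Since $\pi[\pi^{-1}[X]\cap K]=X\cap\pi[K]$,
Proposition~\ref{coding} transfers the hypothesis to $[0,1]^d$, and
hence to all bounded subsets of $\R^d$.

Now let $X$ be a subset of $2^\omega$ or of $\R^d$, and let
$0<t<\dim X$. By Proposition~\ref{standard}(a) and the Lindel\"of
property, there is a point $z$ each of whose neighborhoods meets
$X$ in a set of dimension greater than $t$. For each integer
$j>1/t$, choose a compact subset $K_j$ of the closed ball of radius
$1/j$ about $z$ such that $\dim K_j\leq t$ and
$\dim(X\cap K_j)>t-1/j$. Then $K=\{z\}\cup\bigcup_jK_j$ is as
required. \qed

The reduction depends on the dyadic structure of $\R^d$, and we
leave the general case open.

\begin{problem}{\rm
Is it consistent that $\ivp(Y)$ holds for every complete separable
metric space $Y$?}
\end{problem}

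\section{The consistency result}

The forcing will take as a parameter a sequence of finite covers,
together with the amount by which the dimension is to be lowered.

\begin{definition}{\rm
A {\em scheme} is a triple $(\bar U,s,a)$ in which $0<a<s$ are
rational, $\bar U=\langle U_n:1\leq n<\omega\rangle$, and each
$U_n$ is a finite set of pairwise incomparable strings of length at
least $n$ with $\|U_n\|_s\leq1$. We write
\[
B(\bar U)=\{x\in2^\omega:x\in[U_n]\mbox{ for all but finitely many
}n\}.
\]}
\end{definition}

\begin{theorem}\label{main}
The conjunction of the following statements is consistent relative
to ZFC.
\begin{enumerate}
\item[{\rm(a)}] Every $X\sq2^\omega$ has a subset of cardinality at
most $\omega_1$ with the same dimension as $X$.
\item[{\rm(b)}] Any $\omega_1$ members of $\omega^\omega$ are
eventually dominated by a single function.
\item[{\rm(c)}] If $(\bar U,s,a)$ is a scheme and $X\sq B(\bar U)$
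has cardinality at most $\omega_1$, then there is a
$\sigma$-compact set $C\sq2^\omega$ such that
\[
\dim C\leq s-a\quad\mbox{and}\quad\dim(X\cap C)\geq\dim X-a.
\]
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{forcing}. Before giving it, we show
how the theorem answers our question.

\begin{theorem}\label{consequence}
Statements {\rm(a)}, {\rm(b)} and {\rm(c)} imply $\ivp(2^\omega)$
and $\ivp(\R^d)$ for every $d$.
\end{theorem}

\proof We verify the hypothesis of Proposition~\ref{reduction}. Let
$X\sq2^\omega$ and $0<t'<t<\dim X$. By (a), we can suppose that
$|X|\leq\omega_1$. Choose a rational $a$, and then a rational $s$,
so that
\[
\dim X-t<a<\dim X-t',\qquad\dim X<s<t+a.
\]
Take $W$ with $\|W\|_s\leq1$ and $X\sq[W]_\infty$. For $x\in X$,
let $h_x(n)$ be the least $m\geq n$ such that $x\res m\in W$. By
(b), some $h$ eventually dominates every $h_x$. Let $U_n$ consist
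of the minimal elements of
\[
\{\rho\in W:n\leq|\rho|\leq h(n)\}.
\]
Then $(\bar U,s,a)$ is a scheme and $X\sq B(\bar U)$. The set $C$
given by (c) satisfies $\dim C<t$ and $\dim(X\cap C)>t'$. By
Proposition~\ref{standard}(a), so does one of its compact subsets.
\qed

Since CH provides Sierpi\'nski sets, we obtain the following.

\begin{corollary}\label{independence}
Let $d\geq1$. If ZFC is consistent, then it neither proves nor
refutes the statement that every $X\sq\R^d$ has a subset of
dimension $t$ for each $t\in[0,\dim X]$.
\end{corollary}

\begin{remark}{\rm
Ordinary Laver forcing would not serve our purpose. Suppose an
extension has the Laver property, and let $W$ be a set in it with
$\|W\|_u\leq1$, where $u<1$. The sets $W\cap2^n$ have size at most
$2^{un}$, so they are contained in the terms of a ground model
sequence of sets of size at most $(n+1)2^{un}$. Hence $[W]_\infty$
lies in a null set coded in the ground model. A Sierpi\'nski subset
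of $2^\omega$ from the ground model therefore keeps dimension one,
and its subsets of smaller dimension are still countable.}
\end{remark}

\section{Generic compact sets of prescribed dimension}
\label{forcing}

We start with the preservation theorem that will carry us through
the iteration. Throughout, $N$ is a countable elementary submodel
of $H_\theta$ for a large regular $\theta$, and $t\in(0,1)$ is
rational. Stronger conditions are smaller.

\begin{definition}{\rm
A {\em $t$-test} is a pair $f=(u,W)$, where $u\in(0,t)$ is rational
and $\|W\|_u\leq1$. For $x\in2^\omega$, write $f\sqsubseteq_kx$ if
$x\res n\notin W$ for all $n\geq k$. The point $x$ is
{\em $t$-generic over $N$} if for every $t$-test $f\in N$ there is
a $k$ such that $f\sqsubseteq_kx$.}
\end{definition}

By Proposition~\ref{standard}, a point which is $t$-generic over
$N$ belongs to no set $Z\in N$ of dimension less than $t$, and
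every set of dimension greater than $t$ contains such a point.

We code a test by the member of $\omega^\omega$ that lists a code
for $u$ followed by the characteristic function of $W$. The
$t$-tests then form a closed set. The relations $\sqsubseteq_k$ are
arithmetical and increase with $k$, and each set
$\{f:f\sqsubseteq_kx\}$ is closed. For any countably many tests,
there is a single $x$ to which each of them is related by some
$\sqsubseteq_k$. These are the hypotheses of Shelah's preservation
theorem as presented in \cite[Section~5]{Go} and
\cite[Section~6.1]{BJ}. There, our ``$t$-generic over $N$'' is
called ``covers $N$'', and the next property is called ``preserves
$\sqsubseteq$''.

\begin{definition}\label{preserving}{\rm
A partial order $\PP$ is {\em $t$-preserving} if the following
holds. Let $\PP\in N$ and let $x$ be $t$-generic over $N$. Let
$\dot f_0,\dots,\dot f_l\in N$ be names for $t$-tests, and let
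$\langle p_j:j<\omega\rangle\in N$ be a decreasing sequence of
conditions interpreting them as $f_0^*,\dots,f_l^*$, in the sense
that $p_j\Vdash\dot f_i\res j=f_i^*\res j$. Then some
$(N,\PP)$-generic $q\leq p_0$ forces that $x$ is $t$-generic over
$N[\dot G]$ and that, for all $i\leq l$ and all $k$,
$f_i^*\sqsubseteq_kx$ implies $\dot f_i\sqsubseteq_kx$.}
\end{definition}

Such a partial order is proper, because $t$-generic points always
exist.

\begin{proposition}\label{iteration}
\begin{enumerate}
\item[{\rm(1)}] A countable support iteration of $t$-preserving
partial orders is $t$-preserving.
\item[{\rm(2)}] If $\PP$ is $t$-preserving for all rational
$t\in(0,1)$, then forcing with $\PP$ does not change the dimension
of any ground model set $X\sq2^\omega$.
\end{enumerate}
\end{proposition}

\proof Part (1) is the preservation theorem just cited. For (2),
the dimension cannot increase, since ground model covers remain
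covers. Suppose that $\dim X>t$ but that $p$ forces
$X\sq[\dot W]_\infty$ for a $t$-test $(\dot u,\dot W)$. Take $N$
containing these objects, and $x\in X$ which is $t$-generic over
$N$. Some $q\leq p$ forces $x$ to be $t$-generic over $N[\dot G]$,
and so forces $x\notin[\dot W]_\infty$. This is a contradiction.
\qed

Two observations will simplify the verification of
Definition~\ref{preserving}.

\begin{lemma}\label{criterion}
\begin{enumerate}
\item[{\rm(1)}] Let $x$ be $t$-generic over $N$, let $0<u<t$, and
let $\langle Y_j:j<\omega\rangle\in N$. If $Y_j$ is a set of
strings of length at least $j$ and $\sup_j\|Y_j\|_u<\infty$, then
$x\notin[Y_j]$ for all large $j$.
\item[{\rm(2)}] The following condition implies that $\PP$ is
$t$-preserving. Let $x$ be $t$-generic over $N$, let $u\in(0,t)$ be
rational, let $c<\omega$, and let
$\PP,\dot W,\langle p_j:j<\omega\rangle\in N$. Suppose each $p_j$
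forces that $\|\dot W\|_u\leq c$ and that all strings in $\dot W$
have length at least $j$. Then, for some $j$, there is an
$(N,\PP)$-generic $q\leq p_j$ forcing that $x\notin[\dot W]$ and
that $x$ is $t$-generic over $N[\dot G]$.
\end{enumerate}
\end{lemma}

\proof (1) If $u<w<t$, then
$\|Y_j\|_w\leq2^{-(w-u)j}\|Y_j\|_u$, so
$\|\bigcup_jY_j\|_w<\infty$. Thus only finitely many initial
segments of $x$ lie in $\bigcup_jY_j$.

(2) In the situation of Definition~\ref{preserving}, write
$\dot f_i=(\dot u_i,\dot W_i)$ and $f_i^*=(u_i,W_i^*)$. Let
$u=\max_iu_i$, let $c=l+1$, and let $\dot W$ name
$\bigcup_{i\leq l}(\dot W_i\sm W_i^*)$. A subsequence of
$\langle p_j\rangle$ belonging to $N$ satisfies the hypothesis of
the condition. The resulting $q$ forces that every initial segment
of $x$ in $\dot W_i$ is in $W_i^*$, which suffices. \qed

We now define the forcing. Fix a scheme $(\bar U,s,a)$. For
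$F\sq U_n$, let $\mu_{n,F}$ be the distribution of the random set
$S\sq U_n$ which contains every member of $F$ and contains each
other $\rho\in U_n$, independently, with probability
$2^{-a|\rho|}$. The set of {\em options} is
\[
O=\{(n,S):n\geq1,\ S\sq U_n,\ \|S\|_{s-a}\leq2\}.
\]
For $A\sq O$, put $A_n=\{S:(n,S)\in A\}$ and
\[
\varphi_n(A)=\max_{F\sq U_n}\mu_{n,F}(A_n),\qquad
\varphi(A)=\sum_{n\geq1}\varphi_n(A).
\]
Call $A$ {\em positive} if $\varphi(A)=\infty$. The function
$\varphi$ is monotone, subadditive, and finite on finite sets. A
positive set has finite subsets on which $\varphi$ is arbitrarily
large. Under $\mu_{n,\emptyset}$, the expectation of $\|S\|_{s-a}$
is $\|U_n\|_s\leq1$. Hence $\varphi_n(O)\geq1/2$ by Markov's
inequality, and $O$ is positive.

\begin{definition}{\rm
$\LL=\LL(\bar U,s,a)$ is the set of trees $T\sq O^{<\omega}$ which
have an element $\stem(T)$, comparable with all members of $T$,
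such that
\[
\suc_T(\tau)=\{o\in O:\tau\cat o\in T\}
\]
is positive for every $\tau\in T$ extending $\stem(T)$. These
$\tau$, including the stem, are the {\em nodes} of $T$. The order
is inclusion. We write $T'\leq_0T$ if $T'\leq T$ and the stems are
equal, and $T^\tau$ for the set of members of $T$ comparable with
$\tau$.}
\end{definition}

The union of the stems in a generic filter is a sequence
$g=\langle(n_i,S_i):i<\omega\rangle$. We may delete finitely many
successors of each node of a condition, so $i\mapsto n_i$
eventually dominates every ground model function. Put
\[
C=\bigcup_{k<\omega}\ \bigcap_{i\geq k}\,[S_i].
\]
This set is $\sigma$-compact. Since $\|S_i\|_{s-a}\leq2$ and the
strings in $S_i$ have length at least $n_i$, we have
$\dim C\leq s-a$.

The next lemma contains all the geometry that we need.

\begin{lemma}\label{Fatou}
Let $A\sq O$ be positive and let $u>0$. Let
$\Delta_o\sq2^{<\omega}$, for $o\in A$, be sets such that
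$\sup_o\|\Delta_o\|_u<\infty$ and each string belongs to only
finitely many of them. For $x\in2^\omega$, put
\[
A^x=\{o\in A:x\notin[\Delta_o]\},\qquad
A_*^x=\{(n,S)\in A^x:x\in[S]\}.
\]
\begin{enumerate}
\item[{\rm(a)}] The set of $x\in2^\omega$ for which $A^x$ is not
positive has dimension at most $u$.
\item[{\rm(b)}] The set of $x\in B(\bar U)$ for which $A_*^x$ is
not positive has dimension at most $u+a$.
\end{enumerate}
\end{lemma}

\proof For each $n$, choose $F_n$ so that $\mu_n=\mu_{n,F_n}$
satisfies $\mu_n(A_n)=\varphi_n(A)$. The strings in
$\bigcup_{S\in A_n}\Delta_{(n,S)}$ have lengths tending uniformly
to infinity with $n$. Consequently, for each $w>u$,
\begin{equation}\label{small}
\delta_n(w):=\max_{S\in A_n}\|\Delta_{(n,S)}\|_w\longrightarrow0,
\end{equation}
where the maximum of the empty set is $0$.

(a) It is enough to bound the dimension of each of the Borel sets
$Z_k=\{x:\varphi(A^x)\leq k\}$. Suppose that $\dim Z_k>v>u$. Take
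$\nu$ on $Z_k$ as in Proposition~\ref{standard}(c), and let
$m\in(0,1]$ be its total mass. Then
\[
\int\varphi_n(A^x)\,d\nu(x)\geq
\sum_{S\in A_n}\mu_n(\{S\})\,\nu(2^\omega\sm[\Delta_{(n,S)}])
\geq\varphi_n(A)\,(m-\delta_n(v)).
\]
Summed over $n$, the left side is at most $km$, while the right
side diverges by (\ref{small}). This is a contradiction.

(b) This time let
\[
Z_k=\{x:\varphi(A_*^x)\leq k\mbox{ and }x\in[U_n]\mbox{ for all }
n\geq k\},\qquad k\geq1.
\]
Suppose that $\dim Z_k>v>u+a$, and take $\nu$ and $m$ as before.
Choose $w$ with $u<w<v-a$, and put $\varepsilon=v-a-w$.

Fix $n\geq k$, so that $\nu$ is concentrated on $[U_n]$.
Expectations will refer to $\mu_n$. For $\rho\in U_n$, let
$p(\rho)\geq2^{-a|\rho|}$ be the probability that $\rho\in S$.
Define a random measure by
\[
\nu_S(E)=\sum_{\rho\in S}\frac{\nu(E\cap[\rho])}{p(\rho)}.
\]
Suppose that $x\in[\rho]$, where $\rho\in U_n$. Then $x\in[S]$ if
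and only if $\rho\in S$, and for such $S$ we have
$\mu_{n,F_n\cup\{\rho\}}(\{S\})=\mu_n(\{S\})/p(\rho)$. Using
$F_n\cup\{\rho\}$ to bound $\varphi_n(A_*^x)$ from below and
integrating over $x$, we get
\begin{equation}\label{palm}
\int\varphi_n(A_*^x)\,d\nu(x)\geq
\sum_{S\in A_n}\mu_n(\{S\})\,\nu_S(2^\omega\sm[\Delta_{(n,S)}]).
\end{equation}

We next estimate $\nu_S$ on cylinders. Let $J$ be the set of
strings which have no initial segment, proper or not, in $U_n$. If
$\sigma\notin J$, say $\sigma$ extends $\rho\in U_n$, then
\begin{equation}\label{below}
\nu_S[\sigma]\leq2^{a|\rho|}\,2^{-v|\sigma|}\leq2^{-w|\sigma|}.
\end{equation}
If $\sigma\in J$, then $\nu_S[\sigma]$ is a sum of independent
random variables, one for each $\rho\in U_n$ extending $\sigma$,
and its mean is $\nu[\sigma]$. So
$y_\sigma=\nu_S[\sigma]-\nu[\sigma]$ satisfies
\[
\EE\,y_\sigma^2\leq
\sum_{\sigma\sq\rho\in U_n}\frac{\nu[\rho]^2}{p(\rho)}\leq
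\sum_{\sigma\sq\rho\in U_n}\nu[\rho]\,2^{-(v-a)|\rho|}.
\]
Put $R=\sum_{\sigma\in J}2^{w|\sigma|}y_\sigma^2$. Changing the
order of summation gives
\[
\EE R\leq\sum_{\rho\in U_n}\nu[\rho]\,2^{-(v-a)|\rho|}
\sum_{j<|\rho|}2^{wj}\leq\frac{2^{-\varepsilon n}}{2^w-1}=:r_n.
\]
The empty string is in $J$, so also
$\EE|y_\emptyset|\leq\sqrt{r_n}$.

For all real $y$ and all $b>0$ we have $y\leq b+y^2/b$. Taking
$b=2^{-w|\sigma|}$, and noting that $\nu[\sigma]\leq b$, we find
that
\[
\nu_S[\sigma]\leq2\cdot2^{-w|\sigma|}+2^{w|\sigma|}y_\sigma^2
\qquad(\sigma\in J).
\]
Together with (\ref{below}), this shows that
$\nu_S[\Delta]\leq2\|\Delta\|_w+R$ for every set of strings
$\Delta$. Hence, for $S\in A_n$,
\[
\nu_S(2^\omega\sm[\Delta_{(n,S)}])\geq
m-|y_\emptyset|-2\delta_n(w)-R.
\]
Substituting in (\ref{palm}), we obtain
\[
\int\varphi_n(A_*^x)\,d\nu(x)\geq
\varphi_n(A)\,(m-2\delta_n(w))-\sqrt{r_n}-r_n.
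\]
Sum over $n\geq k$. The left side is at most $km$. The right side
diverges, by (\ref{small}) and because $r_n$ decreases
geometrically. This is again a contradiction. \qed

The next lemma records two standard properties of forcings of Laver
type.

\begin{lemma}\label{pure}
Let $T\in\LL$.
\begin{enumerate}
\item[{\rm(1)}] Every sentence of the forcing language is decided
by some $T'\leq_0T$.
\item[{\rm(2)}] If $D\sq\LL$ is dense, then some countable subset
of $D$ is predense below some $T'\leq_0T$.
\end{enumerate}
\end{lemma}

\proof In either case, call a node $\tau$ good if the conclusion
holds for $T^\tau$. If $\tau\cat o$ is good for a positive set of
$o$, then $\tau$ is good, as we see by taking the union of the
witnessing trees. (For (1), first pass to a positive set on which
the decisions agree.) So if the stem is not good, there is
$T'\leq_0T$ with no good nodes. But $T'$ has an extension which
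decides the sentence, or belongs to $D$, and the stem of that
extension is good. \qed

Next we approximate a name for a set of strings by ground model
sets attached to the nodes of a condition.

\begin{lemma}\label{reading}
Let $T\in\LL$ and let $\dot W$ be a name for a subset of
$2^{<\omega}$. There are $T'\leq_0T$ and sets
$W_\tau\sq2^{<\omega}$, indexed by the nodes of $T'$, with the
following properties.
\begin{enumerate}
\item[{\rm(i)}] Each finite subset of $W_\tau$ is forced by some
extension of $T$ to be contained in $\dot W$.
\item[{\rm(ii)}] If $\sigma\notin W_\tau$, then
$\sigma\in W_{\tau\cat o}$ for only finitely many
$o\in\suc_{T'}(\tau)$.
\item[{\rm(iii)}] $T'$ forces that each $\sigma\in\dot W$ belongs
to $W_{\dot g\res i}$ for all large $i$.
\end{enumerate}
\end{lemma}

\proof List $2^{<\omega}$ as $\langle\sigma_m:m<\omega\rangle$. We
construct conditions $T=T_0\geq_0T_1\geq_0\cdots$ and finite sets
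$\{\stem(T)\}=E_0\sq E_1\sq\cdots$. Each $E_m$ will be a set of
nodes of $T_m$ which is closed under initial segments down to the
stem.

Given $T_m$ and $E_m$, consider $\tau\in E_m$. The members of $T_m$
comparable with some $\tau\cat o\in T_m\sm E_m$ form a condition
with stem $\tau$. Let $P_m(\tau)$ be a $\leq_0$-extension of it
deciding whether $\sigma_m\in\dot W$. Put
$T_{m+1}=\bigcup_{\tau\in E_m}P_m(\tau)$, a condition containing
$E_m$. For each $\tau\in E_m$, choose a finite set
$A\sq\suc_{T_{m+1}}(\tau)$ with $\varphi(A)\geq m$, and add the
nodes $\tau\cat o$, $o\in A$, to $E_m$. This defines $E_{m+1}$.

The tree $T'$ generated by $\bigcup_mE_m$ is a condition, and
$T'\leq_0T_m$ for all $m$. For a node $\tau$ of $T'$, let $\tau_m$
be its longest initial segment in $E_m$, and put
\[
W_\tau=\{\sigma_m:P_m(\tau_m)\Vdash\sigma_m\in\dot W\}.
\]
If $\tau\cat o\notin E_m$, then $(\tau\cat o)_m=\tau_m$, so
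$W_\tau$ and $W_{\tau\cat o}$ agree about $\sigma_m$. This gives
(ii). If $\tau\notin E_m$, then $(T')^\tau\leq P_m(\tau_m)$, so
$(T')^\tau$ forces that $\dot W$ and $W_\tau$ agree about
$\sigma_m$. This gives (iii). Finally, given $\tau$ and $m$, choose
$\tau\cat o\in T'\sm E_m$. By these two observations,
$(T')^{\tau\cat o}$ forces that $\dot W$ and $W_\tau$ agree about
$\sigma_0,\dots,\sigma_m$. This gives (i). \qed

We call a family $\langle W_\tau\rangle$ satisfying (ii), (iii) and
$\sup_\tau\|W_\tau\|_u<\infty$ a {\em $u$-reading} of $\dot W$ on
$T'$. By (i), the lemma provides a $u$-reading whenever $T$ forces
$\|\dot W\|_u\leq c$ for some constant $c$. A $u$-reading on a
condition restricts to a $u$-reading on any stronger condition.

\begin{lemma}\label{master}
Let $N$ contain the scheme, a condition $T$, a name $\dot W^0$, and
a $u_0$-reading $\langle W^0_\tau\rangle$ of $\dot W^0$ on $T$,
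where $u_0\in(0,t)$ is rational. Let $x$ be $t$-generic over $N$.
Then there is an $(N,\LL)$-generic $q\leq_0T$ which forces that
\begin{enumerate}
\item[{\rm(1)}] every initial segment of $x$ in $\dot W^0$ belongs
to $W^0_{\stem(T)}$, and
\item[{\rm(2)}] $x$ is $t$-generic over $N[\dot G]$.
\end{enumerate}
If $t+a<1$ and $x\in B(\bar U)$ is $(t+a)$-generic over $N$, then
$q$ can also be made to force $x\in\dot C$.
\end{lemma}

\proof Let $D_l$, $l\geq1$, list the dense subsets of $\LL$ in $N$.
Let $(u_l,\dot W^l)$, $l\geq1$, list the pairs in $N$ such that
$u_l\in(0,t)$ is rational and $\Vdash\|\dot W^l\|_{u_l}\leq1$.
Every $t$-test in $N[G]$ is the value of one of these pairs.

We choose the nodes of $q$ by recursion on their depth above
$\stem(T)$. To each chosen node $\tau$ of depth $i$ we attach a
condition $T_\tau\in N$ with stem $\tau$ and, for each $l\leq i$, a
$u_l$-reading of $\dot W^l$ on $T_\tau$ which belongs to $N$. We
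denote the sets in this reading by $W^l_\eta$. At depth $0$ we use
$T$ and the given reading.

Suppose that $\tau$ has depth $i$. Let $A=\suc_{T_\tau}(\tau)$ and
$u=\max_{l\leq i}u_l<t$, and put
\[
\Delta_o=\bigcup_{l\leq i}\,(W^l_{\tau\cat o}\sm W^l_\tau),
\qquad o\in A.
\]
These objects belong to $N$ and satisfy the hypotheses of
Lemma~\ref{Fatou}. The exceptional set in part (a) of that lemma is
in $N$ and has dimension less than $t$. It therefore omits $x$, and
$A^x$ is positive. We take $A^x$ as the set of successors of $\tau$
in $q$. Under the additional hypothesis on $x$, part (b) shows in
the same way that $A_*^x$ is positive, and we take $A_*^x$ instead.

For each chosen successor $o$, apply Lemmas~\ref{pure}(2)
and~\ref{reading} in $N$. They give
$T_{\tau\cat o}\leq_0(T_\tau)^{\tau\cat o}$ in $N$ which carries a
$u_{i+1}$-reading of $\dot W^{i+1}$ belonging to $N$, and below
which $D_{i+1}\cap N$ is predense. For $l\leq i$ we use the
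restrictions of the readings already chosen. This completes the
recursion.

The resulting tree $q$ is a condition, and $q^\tau\leq T_\tau$ for
each of its nodes $\tau$. For each $l$, the conditions $q^\tau$
with $\tau$ of depth $l$ are predense below $q$. It follows that
$q$ is $(N,\LL)$-generic.

Let $G$ be a generic filter containing $q$, fix $l\geq0$, and let
$\tau$ be the node of depth $l$ on the generic branch $g$. Then
$T_\tau\in G$. By (iii), an initial segment $\sigma$ of $x$ which
lies in the value of $\dot W^l$ lies in $W^l_{g\res i}$ for all
large $i$. By our choice of successors, no initial segment of $x$
enters the sets $W^l_\eta$ as $\eta$ moves up $g$ from $\tau$.
Hence $\sigma\in W^l_\tau$. For $l=0$, this is (1). For $l\geq1$,
we have $W^l_\tau\in N$ and $\|W^l_\tau\|_{u_l}<\infty$, so there
are only finitely many such $\sigma$. This proves (2).

If the sets $A_*^x$ were used, then $x\in[S_i]$ for all
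$i\geq|\stem(T)|$, and so $x\in C$. \qed

\begin{lemma}\label{step}
$\LL$ is $t$-preserving for every rational $t\in(0,1)$. If
$X\sq B(\bar U)$ is a set in the ground model, then $\LL$ forces
$\dim(X\cap\dot C)\geq\dim X-a$.
\end{lemma}

\proof Let $N$, $x$, $u$, $c$, $\dot W$ and $\langle p_j\rangle$ be
as in Lemma~\ref{criterion}(2). Working in $N$, apply
Lemma~\ref{reading} to each $p_j$ to get $T_j\leq p_j$ with a
$u$-reading of $\dot W$. Let $Y_j$ be the set that this reading
attaches to the stem. By (i), $\|Y_j\|_u\leq c$ and all strings in
$Y_j$ have length at least $j$. By Lemma~\ref{criterion}(1),
$x\notin[Y_j]$ for some $j$. Lemma~\ref{master}, applied to $T_j$,
now gives the required $q$.

For the second assertion, it suffices to show that
$\Vdash\dim(X\cap\dot C)\geq t$ whenever $t>0$ is rational and
$t+a<\dim X$. If this fails, some $T$ forces
$X\cap\dot C\sq[\dot W]_\infty$ for a $t$-test $(\dot u,\dot W)$.
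Take $N$ containing all these objects, and $x\in X$ which is
$(t+a)$-generic over $N$. Apply Lemma~\ref{master} with $\dot W^0$
and all $W^0_\tau$ empty. We get $q\leq T$ forcing
$x\in\dot C\sm[\dot W]_\infty$, a contradiction. \qed

For the sake of Section~\ref{projections}, we shall also add random
reals.

\begin{lemma}\label{random}
Random forcing is $t$-preserving for every rational $t\in(0,1)$.
\end{lemma}

\proof By the countable chain condition, every condition is generic
over $N$. Let $x$ be $t$-generic over $N$. Suppose that
$p,\dot W\in N$ and $p\Vdash\|\dot W\|_u\leq c$, where $u<t$ is
rational. Put $\varepsilon=(t-u)/2$. Let $b(\sigma)$ be the
conditional probability of $\sigma\in\dot W$ given $p$, and let
\[
Y(p)=\{\sigma:b(\sigma)>2^{-\varepsilon|\sigma|}\}\in N.
\]
Then
$\|Y(p)\|_{u+\varepsilon}\leq\sum_\sigma b(\sigma)2^{-u|\sigma|}
\leq c$, so only finitely many initial segments of $x$ are in
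$Y(p)$. Hence $\sum_nb(x\res n)<\infty$, and
$p\Vdash x\notin[\dot W]_\infty$ by the Borel--Cantelli lemma.
Taking $p$ to be the weakest condition, we see that $x$ is forced
to be $t$-generic over $N[\dot G]$.

Now let $\dot W$ and $\langle p_j\rangle$ be as in
Lemma~\ref{criterion}(2). By Lemma~\ref{criterion}(1),
$x\notin[Y(p_j)]$ for all large $j$. For these $j$, the conditional
probability of $x\in[\dot W]$ given $p_j$ is at most
$\sum_{n\geq j}2^{-\varepsilon n}$. Once this is less than $1$,
some extension of $p_j$ forces $x\notin[\dot W]$. \qed

\noindent{\sc Proof of Theorem~\ref{main}. } Over a model of GCH,
perform a countable support iteration of length $\omega_2$ in which
each iterand is either random forcing or $\LL(\bar U,s,a)$ for a
scheme in the current model. Write $V_\alpha$ for the model at
stage $\alpha$.

The iterands are proper and of size continuum, so the usual facts
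about such iterations apply \cite{Sh,Go}. Cardinals are preserved,
the iteration has the $\omega_2$-chain condition, and CH holds in
$V_\alpha$ for $\alpha<\omega_2$. Every set of at most $\omega_1$
reals in $V_{\omega_2}$ belongs to some earlier model, and no real
appears for the first time at a stage of uncountable cofinality. By
bookkeeping, we arrange that random forcing is used cofinally
often, and that so is each scheme of the final model.

In $V_\alpha$, the rest of the forcing is equivalent to a countable
support iteration of partial orders of the same two kinds.
Lemmas~\ref{step} and~\ref{random} and
Proposition~\ref{iteration} therefore give the following.
\begin{quote}
$(*)$\quad If $X\in V_\alpha$ is a subset of $2^\omega$, then
$\dim X$ is the same in all the models $V_\beta$,
$\alpha\leq\beta\leq\omega_2$.
\end{quote}

To prove (a), let $X\sq2^\omega$ belong to $V_{\omega_2}$ and have
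dimension $r$. For each $W$ such that $\|W\|_u\leq1$ for some
$u<r$, choose $x_W\in X\sm[W]_\infty$. The standard closing-off
argument, using the chain condition and CH in the intermediate
models, gives $\alpha<\omega_2$ of cofinality $\omega_1$ such that
$X_0=X\cap V_\alpha$ belongs to $V_\alpha$, and $x_W\in V_\alpha$
for all such $W\in\bigcup_{\beta<\alpha}V_\beta$. This union
contains every set of strings in $V_\alpha$, so $\dim X_0\geq r$ in
$V_\alpha$. By $(*)$, the same is true in $V_{\omega_2}$. Since
$|X_0|\leq\omega_1$, this proves (a).

Statement (b) holds because dominating reals are added at cofinally
many stages.

For (c), choose a stage $\gamma$ such that $X$ and the scheme are
in $V_\gamma$ and the next iterand is $\LL(\bar U,s,a)$. Let $C$ be
the set it adds. In $V_{\gamma+1}$ we have
$\dim(X\cap C)\geq\dim X-a$ by Lemma~\ref{step}, and this persists
by $(*)$. The covers $S_i$ witness $\dim C\leq s-a$ in the final
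model as well. \qed

\section{An analog for projections}\label{projections}

Let $1\leq m<d$. Let $G(d,m)$ be the space of $m$-dimensional
subspaces of $\R^d$ with its invariant probability measure, and let
$P_E$ be the orthogonal projection onto $E\in G(d,m)$. The
projection theorem of Marstrand and Mattila says that if $X\sq\R^d$
is Borel, then
\begin{equation}\label{Marstrand}
\dim P_E[X]=\min\{m,\dim X\}
\end{equation}
for almost all $E$; see \cite[Chapter~9]{Mat}. For projections onto
lines, Lutz and Stull \cite{LS} extended it to arbitrary sets whose
Hausdorff and packing dimensions agree. For the set constructed
from CH by Davies \cite{Da1979}, (\ref{Marstrand}) fails for every
$E$. Our last result shows that ZFC alone does not yield such an
example.

\begin{theorem}\label{projection theorem}
In the model of Section~\ref{forcing}, for every $X\sq\R^d$, the
set of $E\in G(d,m)$ satisfying {\rm(\ref{Marstrand})} has outer
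measure one.
\end{theorem}

\proof We use three facts from \cite[Chapters 8 and 9]{Mat} about
the energy $I_s(\nu)=\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y)$, where
$s>0$.
\begin{enumerate}
\item[(i)] A Borel set of dimension greater than $s$ carries a
compactly supported probability measure $\nu$ with
$I_s(\nu)<\infty$.
\item[(ii)] A probability measure of finite $s$-energy is not
concentrated on a Borel set of $s$-dimensional Hausdorff measure
zero.
\item[(iii)] If $s<m$ and $\nu$ is as in (i), then the image of
$\nu$ under $P_E$ has finite $s$-energy for almost all $E$.
\end{enumerate}
Each point has only finitely many preimages under $\pi$, and they
lie in every model containing the point. So
Proposition~\ref{coding} shows that $(*)$ and
Theorem~\ref{main}(a) hold for subsets of $\R^d$ too. The
inequality $\leq$ in (\ref{Marstrand}) is always true. We may
therefore assume that $|X|\leq\omega_1$.

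Let $\Theta\sq G(d,m)$ be a Borel set of positive measure. We must
find $E\in\Theta$ satisfying (\ref{Marstrand}). Choose a stage
$\gamma$ at which random forcing is used, such that $X$ and a code
for $\Theta$ are in $V_\gamma$. The measure algebra of $\Theta$ is
isomorphic to the random algebra, so $V_{\gamma+1}=V_\gamma[E]$ for
some $E\in\Theta$ which is random over $V_\gamma$. By $(*)$, it is
enough to prove (\ref{Marstrand}) for this $E$ in $V_{\gamma+1}$.

Work in $V_\gamma$. Suppose that $0<s<\min\{m,\dim X\}$ and that a
Borel set $\Theta'\sq\Theta$ of positive measure forces
$\dim P_{\dot E}[X]<s$. Take a name for a sequence of covers of
$P_{\dot E}[X]$ by rational balls witnessing that this set has
$s$-dimensional measure zero, and represent the name by a Borel
function of $E$. After discarding a null set from $\Theta'$, we
obtain a Borel set $Z\sq\Theta'\times\R^d$ whose sections $Z_E$ all
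have $s$-dimensional measure zero, and such that $\Theta'$ forces
$P_{\dot E}[X]\sq Z_{\dot E}$. Consequently the Borel set
\[
Y=\{x\in\R^d:P_E(x)\in Z_E\mbox{ for almost all }E\in\Theta'\}
\]
contains $X$, and so $\dim Y>s$. Take $\nu$ on $Y$ as in (i). By
Fubini's theorem, for almost all $E\in\Theta'$ the image of $\nu$
under $P_E$ is concentrated on $Z_E$. This contradicts (ii) and
(iii). \qed

The theorem says that the exceptional subspaces have inner measure
zero. We have not shown that they form a null set.

\begin{problem}{\rm
Is it consistent that, for every $X\sq\R^2$, equation
(\ref{Marstrand}) holds for almost all lines $E$?}
\end{problem}

\end{document}
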